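\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\res}{{\upharpoonright}}

\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title{Frame Semantics for Higher-Order Modal Logic:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textsc{Abstract.} Awodey, Kishida and Kotzsch showed that intuitionistic higher-order S4, with modalized extensionality principles, is sound when propositions are interpreted in a faithful frame $H$ in an elementary topos. We derive this from one rule for the canonical map $i:\Omega\to H$: to prove $i(p)\land a\le b$, assume $p$ and prove $a\le b$. The rule follows in a line from the definition of a join, and each axiom for equality or necessity then takes a line or two. The same rule shows exactly when unmodalized extensionality holds, and identifies the semantics with the one given by geometric morphisms. We also include a direct verification that every frame comes from such a morphism.
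\end{quote}

\section*{Introduction}

In Kripke and sheaf semantics for quantified modal logic, a type denotes a structured object, a formula denotes an arbitrary part of it, and $\Box$ selects the largest part that respects the structure. A surjective geometric morphism $f:\F\to\E$ provides the general setting \cite{RZ,AK}. Types are objects $A$ of $\E$, and formulas are subobjects of $f^*A$. The inverse image functor gives a map
\[
\Delta_A:\Sub_\E(A)\longrightarrow\Sub_\F(f^*A)
\]
with a right adjoint $\Gamma_A$, and necessity is $\Delta_A\Gamma_A$.

Awodey, Kishida and Kotzsch \cite{AKK} extended this to higher-order logic by replacing $f$ with a frame $H$ in $\E$, which serves as the type of propositions. Equality and necessity both come from the unique frame map $i:\Omega\to H$, and $H$ is called faithful if $i$ is monic. Their main result is part (A) of the following theorem. The other parts are the results that accompany it.

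\begin{main}[\cite{AKK}]\leavevmode
\begin{enumerate}
\item[\textup{(A)}] Intuitionistic higher-order S4, with modalized propositional and function extensionality, is sound for every faithful frame in every elementary topos.
\item[\textup{(B)}] Without the modality, both extensionality principles can fail.
\item[\textup{(C)}] For a geometric morphism $f:\F\to\E$, the object $f_*\Omega_\F$ is a frame, faithful just when $f$ is surjective. Its connectives, quantifiers, equality and necessity agree with those computed on subobjects in $\F$.
\item[\textup{(D)}] Every frame in $\E$ is isomorphic to $f_*\Omega_\F$ for a localic $f$.
\end{enumerate}
\end{main}

The proof of (A) in \cite{AKK} quotes the initiality of $\Omega$ among frames, refers the ordinary axioms to known topos semantics, and treats the extensionality principles by two diagram lemmas and a calculation with exponential transposes. Part (B) involves computing exponentials and quantifiers in a presheaf topos. The later application in \cite{JAH} quotes the semantics from \cite{AKK}. The subject is also treated in Kotzsch's dissertation \cite{Ko}, whose proofs we have not compared with ours.

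Our purpose is to replace these calculations by a single rule in the internal language of $\E$:
\[
i(p)\land a\le b\qquad\text{iff}\qquad p\text{ implies }a\le b.
\]
It turns each axiom about equality or necessity into an evident statement about the ordinary equality of $\E$. The proof of (A), including initiality, then uses no fact about toposes beyond the soundness of their internal logic. Part (B) reduces to the negation of one truth value, and the agreement of equality and necessity in (C) to one chain of equivalences.

The ingredients are old. The formula for $i$ used below is standard in constructive locale theory \cite{JT,Ele}. The rule is an internal form of Lawvere's adjoint description of equality and comprehension \cite{Law}, for the kind of hyperdoctrine studied in \cite{HJP}. Reading necessity as identity with truth is familiar from intensional type theory \cite{Gal}. Part (D) is classical \cite{TT,JT}; see \cite{Wr} for a recent account by sites over a Grothendieck topos. For (D) we use the classical construction and claim only a short verification, which avoids the equivalence between locales and localic toposes and the hyperconnected-localic factorization invoked in \cite{AKK}.

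Section 1 proves the rule, and section 2 fixes the calculus and its models. Section 3 proves (A) and gives criteria for plain extensionality. Section 4 proves (C) and (B), and section 5 proves (D). For background on toposes and their internal language see \cite{LS,MM}. No result of \cite{AKK} is assumed.

\section{Truth values in a frame}

Fix an elementary topos $\E$ with subobject classifier $\Omega$. Arguments with elements take place in its internal language and are intuitionistic. We write the internal logic in words, or with $\to$, $\forall$ and $\neg$, and reserve $\top,\bot,\land,\lor,\Rightarrow,\bigwedge,\bigvee$ for operations in a frame.

\begin{mydef}
A \emph{frame} in $\E$ is a Heyting algebra $H$ in which, internally, every subset has a join, and hence a meet.\footnote{In \cite{AKK} completeness is described by adjoints to the diagonals $H\to H^I$, and a model comes with a left adjoint $i$ to the classifying map of $\top$. Such a structure is a frame in our sense, since $\bigvee_{h:H}\bigl(i(h\in T)\land h\bigr)$ is a least upper bound of $T\subseteq H$.} For $p:\Omega$ and $a:H$ put
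\[
[p]=\bigvee\{h:H\mid h=\top\text{ and }p\},\qquad \Box a=[a=\top].
\]
We write $i:\Omega\to H$ for $p\mapsto[p]$, and $\tau:H\to\Omega$ for $a\mapsto(a=\top)$, so that $\Box=i\tau$. The frame is \emph{faithful} if $i$ is monic.
\end{mydef}

If $p$ holds then $[p]=\top$; in particular $\Box\top=\top$. In a faithful frame the converse holds too, since $[p]=\top$ says that $i(p)=i(\mathrm{true})$.

\begin{lem}\label{rule}
In any frame, for $p:\Omega$ and $a,b:H$,
\begin{equation}\label{R}
[p]\land a\le b\qquad\text{iff}\qquad p\to(a\le b).
\end{equation}
Consequently $i\dashv\tau$, and $i$ is the unique map $\Omega\to H$ preserving joins and finite meets.
\end{lem}

\begin{proof}
The left side says that $a\Rightarrow b$ is above the join defining $[p]$. This means $p\to(\top\le a\Rightarrow b)$, which is the right side.

Taking $a=\top$ gives $i\dashv\tau$, so $i$ preserves joins. It preserves the top element, and two uses of \eqref{R} show that $[p]\land[q]$ has the same upper bounds as $[p\text{ and }q]$. Finally, in $\Omega$ the element $p$ is the join of $\{q\mid q=\mathrm{true}\text{ and }p\}$. So a map preserving joins and the top element must send $p$ to $[p]$.
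\end{proof}

Thus $i$, $\tau$ and faithfulness are the same as in \cite{AKK}. We record the case of \eqref{R} that governs the modality:
\begin{equation}\label{N}
\Box a\le b\qquad\text{iff}\qquad (a=\top)\to(b=\top).
\end{equation}

\section{The modal calculus and its models}

The calculus is that of \cite[\S2]{AKK}. Types are generated from basic types, $1$ and $\mathsf P$ by products and exponentials. Terms are those of the typed $\lambda$-calculus with products and constants, together with formulas (terms of type $\mathsf P$) formed by $\top,\bot,\land,\lor,\Rightarrow,\forall,\exists,=_A$ and $\Box$. Sequents $\varphi\vdash\psi$ are taken in a context of typed variables, usually suppressed. The rules fall into six groups.

\begin{enumerate}
\item \emph{Structure.} Identity, cut, substitution of terms for variables, and weakening, contraction and permutation of the context.

\item \emph{Connectives and quantifiers.} The axioms $\bot\vdash\varphi$ and $\varphi\vdash\top$, and the two-way rules
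\begin{align*}
\varphi\vdash\psi\land\vartheta &\quad\text{iff}\quad \varphi\vdash\psi\text{ and }\varphi\vdash\vartheta,\\
\varphi\lor\psi\vdash\vartheta &\quad\text{iff}\quad \varphi\vdash\vartheta\text{ and }\psi\vdash\vartheta,\\
\varphi\vdash\psi\Rightarrow\vartheta &\quad\text{iff}\quad \varphi\land\psi\vdash\vartheta,\\
\Gamma\mid\exists x.\varphi\vdash\psi &\quad\text{iff}\quad \Gamma,x:A\mid\varphi\vdash\psi,\\
\Gamma\mid\varphi\vdash\forall x.\psi &\quad\text{iff}\quad \Gamma,x:A\mid\varphi\vdash\psi.
\end{align*}

\item \emph{Equations.} The axioms $\top\vdash s=t$, where $s=t$ is one of
\begin{gather*}
x=x,\qquad \ast=_1x,\qquad \pi_1\langle x,y\rangle=x,\qquad \pi_2\langle x,y\rangle=y,\\
\langle\pi_1w,\pi_2w\rangle=w,\qquad (\lambda x.r)(x')=r[x'/x],\qquad \lambda x.w(x)=w.
\end{gather*}

\item \emph{Leibniz's law.} $\varphi\land x=x'\vdash\varphi[x'/x]$.

\item \emph{S4.} From $\varphi\vdash\psi$ infer $\Box\varphi\vdash\Box\psi$; and the axioms
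\[
\top\vdash\Box\top,\qquad \Box\varphi\land\Box\psi\vdash\Box(\varphi\land\psi),\qquad \Box\varphi\vdash\varphi,\qquad \Box\varphi\vdash\Box\Box\varphi.
\]

\item \emph{Modalized extensionality.} For $p,q:\mathsf P$ and $f,g:B^A$,
\[
\Box(p\Leftrightarrow q)\vdash p=q,\qquad\quad \Box\forall x.\,f(x)=g(x)\ \vdash\ f=g.
\]
\end{enumerate}

A \emph{theory} is a set of closed formulas $\alpha$, used as further axioms $\top\vdash\alpha$.

\begin{mydef}
A \emph{model} in $\E$ consists of a faithful frame $H$, an object for each basic type, and a global element of the appropriate object for each constant. The type $\mathsf P$ denotes $H$. The unit type, products, exponentials and their term formers denote the cartesian closed structure of $\E$. The connectives denote the Heyting operations of $H$, and
\begin{align*}
\sem{\forall x.\varphi}&=\textstyle\bigwedge_x\sem\varphi, &
\sem{s=t}&=\bigl[\,\sem s=\sem t\,\bigr],\\
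\sem{\exists x.\varphi}&=\textstyle\bigvee_x\sem\varphi, &
\sem{\Box\varphi}&=\Box\sem\varphi.
\end{align*}
A sequent $\varphi\vdash\psi$ \emph{holds} if, internally, $\sem\varphi\le\sem\psi$ for all values of the variables in its context. A model of a theory is one in which its axioms hold.
\end{mydef}

These clauses translate each term into a term of the internal language, and the arrow named by the translation is the one assigned in \cite[\S2]{AKK}. In particular, equality on $A$ is $i\delta_A$, where $\delta_A$ classifies the diagonal. The translation fixes variables and replaces each term former by a fixed expression, so it commutes with substitution.

\section{Soundness of the frame semantics}

\begin{thm}\label{sound}
A sequent derivable from a theory holds in every model of that theory.
\end{thm}

\begin{proof}
We check the six groups in turn.

1. The order of $H$ is reflexive and transitive, and an inequality valid for all values of its variables stays valid under substitution and changes of context.

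2. These rules state the universal properties of the operations of $H$.

3. In each case $\sem s=\sem t$, because $\E$ is cartesian closed. Hence $\sem{s=t}=\top$.

4. By \eqref{R} it suffices to assume $x=x'$ and prove $\sem\varphi\le\sem\varphi[x'/x]$. Under that assumption the two sides are equal.

5. We have seen that $\Box\top=\top$. Since $i$ preserves meets,
\[
\Box a\land\Box b=[a=\top\text{ and }b=\top]=\Box(a\land b).
\]
The other three laws have $\Box a$ on the left, so by \eqref{N} we assume $a=\top$ and check that the right side is $\top$. That side is $a$, or $\Box\Box a$, or $\Box b$ with $a\le b$, and each of these is then $\top$.

6. Use \eqref{N} again. If $(p\Leftrightarrow q)=\top$, then $p\le q$ and $q\le p$, so $p=q$ and $[p=q]=\top$. If $\bigwedge_x[f(x)=g(x)]=\top$, then $[f(x)=g(x)]=\top$ for every $x$. By faithfulness $f(x)=g(x)$ for every $x$, so $f=g$ and $[f=g]=\top$.
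\end{proof}

This proves (A). Faithfulness was used only for function extensionality. We next determine when the boxes in group 6 can be erased; call the resulting sequents the \emph{plain} principles.

\begin{prop}\label{plain}
Let $H$ be a faithful frame.
\begin{enumerate}
\item[\textup{(a)}] Plain propositional extensionality holds iff $\Box$ is the identity of $H$.
\item[\textup{(b)}] Plain function extensionality holds for all objects $A,B$ iff
\begin{equation}\label{M}
\textstyle\bigwedge_{x:A}[p(x)]=[\forall x{:}A.\,p(x)]
\end{equation}
for all $A$ and $p:\Omega^A$. In that case $\neg[u]=[\neg u]$ for every $u:1\to\Omega$, where $\neg a$ in $H$ means $a\Rightarrow\bot$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Setting $q=\top$ in the plain principle gives $p\le\Box p$, so $\Box p=p$. The converse follows from Theorem \ref{sound}.

(b) The inequality $\ge$ in \eqref{M} always holds, as $i$ is monotone. The plain principle is the inequality $\le$ for the predicate $f(x)=g(x)$. Every predicate $p$ has this form: take $B=\Omega$, $f=p$, and $g$ constantly true.

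For the last claim, let $A$ be the subobject of $1$ classified by $u$, and let $p$ be constantly false. The right side of \eqref{M} is $[\neg u]$. The left side is the largest $a$ such that $u\to(a\le\bot)$, and by \eqref{R} this is $\neg[u]$.
\end{proof}

Condition \eqref{M} is the usual condition for the locale $H$ to be open \cite{JT}. Example \ref{ex} gives a frame that violates it.

\section{Frames from geometric morphisms}

Let $f:\F\to\E$ be a geometric morphism and put $H=f_*\Omega_\F$. There are bijections, natural in $A$,
\begin{equation}\label{S}
\Hom_\E(A,H)\cong\Hom_\F(f^*A,\Omega_\F)\cong\Sub_\F(f^*A),
\end{equation}
whose composite we write $\varphi\mapsto S_\varphi$.

\begin{prop}\label{frame}
$H$ is a frame, and \eqref{S} carries its connectives and quantifiers to those of $\F$.
\end{prop}

\begin{proof}
Pullback preserves the Heyting operations on subobjects, so by Yoneda \eqref{S} makes $H$ a Heyting algebra. For $u:B\to A$, precomposition with $u$ corresponds to pullback along $f^*u$. It therefore has a left adjoint $\exists_u$, and these adjoints satisfy the Beck--Chevalley condition because $f^*$ preserves pullbacks.

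Let $\langle u,v\rangle:R\rightarrowtail\Omega^H\times H$ be the membership relation, and put $\sigma=\exists_u(v):\Omega^H\to H$. If $T:A\to\Omega^H$ names the relation $\langle u',v'\rangle:R'\rightarrowtail A\times H$, then $\sigma T=\exists_{u'}(v')$. Hence $\sigma T\le\varphi$ iff $v'\le\varphi u'$, for every $\varphi:A\to H$. This says that $\sigma$ sends each subset to its least upper bound.

On both sides of \eqref{S} the quantifiers are the adjoints to reindexing along a product projection. They agree because $f^*$ preserves products and adjoints are unique.
\end{proof}

\begin{prop}\label{agree}
If $\chi$ classifies $m:M\rightarrowtail A$, then $S_{i\chi}=f^*m$. Moreover:
\begin{enumerate}
\item[\textup{(a)}] $S_{i\delta_A}$ is the diagonal of $f^*A$;
\item[\textup{(b)}] $S_{\Box\varphi}=\Delta_A\Gamma_A(S_\varphi)$ for every $\varphi:A\to H$;
\item[\textup{(c)}] $H$ is faithful iff $f$ is surjective, that is, iff $f^*$ is faithful.
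\end{enumerate}
\end{prop}

\begin{proof}
For any $\varphi:A\to H$, Lemma \ref{rule} and the naturality of \eqref{S} give
\[
i\chi\le\varphi\quad\text{iff}\quad \chi\le\tau\varphi\quad\text{iff}\quad \varphi m=\top\quad\text{iff}\quad f^*m\le S_\varphi.
\]
Every subobject of $f^*A$ is some $S_\varphi$, so $S_{i\chi}=f^*m$. Taking $m$ to be a diagonal gives (a). The same chain shows that $\tau\varphi$ classifies the largest $m$ with $f^*m\le S_\varphi$, namely $\Gamma_A(S_\varphi)$. This gives (b).

It also follows that $i$ is monic iff every $\Delta_A$ is injective. If they are, then $f^*$ is faithful, because it preserves equalizers. Conversely, a faithful $f^*$ reflects epis, so a mono that it inverts is already invertible. If $f^*m=f^*n$ as subobjects, then $f^*$ inverts the inclusions of $m\cap n$ in $m$ and in $n$, and so $m=n$.
\end{proof}

This proves (C). The smallest nontrivial Kripke model now gives (B).

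\begin{exam}\label{ex}
Let $\E$ be the topos of functions $X_0\to X_1$ between sets, and let $\F=\Sets\times\Sets$. The functor $f^*(X_0\to X_1)=(X_0,X_1)$ is faithful and left exact, with right adjoint $(Y_0,Y_1)\mapsto(Y_0\times Y_1\to Y_1)$. So $H=f_*\Omega_\F$ is a faithful frame; it is the one used in \cite[\S3]{AKK}.

The subobjects of $1$ in $\E$ form a chain $0<U<1$, where $U=(\emptyset\to1)$. Thus $\neg U=0$, while $\neg f^*U=(1,\emptyset)\neq0$. If $u$ classifies $U$, Propositions \ref{frame} and \ref{agree} give $\neg[u]\ne[\neg u]$. By Proposition \ref{plain}(b), plain function extensionality fails. Its modalized form holds, so $\Box$ is not the identity, and plain propositional extensionality fails as well.
\end{exam}

\section{Geometric morphisms from frames}

Let $H$ be a frame in $\E$. Following \cite{FS}, we present an internal presheaf on the poset $H$ as an object $X$ with an extent map $|\cdot|:X\to H$ and restrictions $x\res k$, defined for $k\le|x|$, such that
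\[
|x\res k|=k,\qquad x\res|x|=x,\qquad (x\res k)\res l=x\res l\quad(l\le k).
\]
Maps preserve extents and restrictions. We use two general constructions of toposes. Neither depends on any fact about frames.

\begin{itemize}
\item \emph{Presheaves} (\cite[Ch.~2]{TT}, \cite[V.7]{MM}). The presheaves on any internal poset $H$ form a topos $\Psh$, with finite limits computed in $\E/H$. Its subobjects are the subobjects in $\E$ that are closed under restriction. The constant presheaf functor $A\mapsto A\times H$, where $|(a,h)|=h$ and $(a,h)\res k=(a,k)$, is the inverse image of a geometric morphism $\Psh\to\E$.

\item \emph{Closure operators} (\cite[Ch.~3]{TT}, \cite[V.1--3]{MM}). Suppose an operation $S\mapsto\overline S$ on subobjects in a topos $\Psh$ is inflationary, monotone, idempotent, and commutes with pullback. Then there is a subtopos $\F\hookrightarrow\Psh$, with inverse image $\mathbf a$, such that $\Sub_\F(\mathbf aX)$ is isomorphic to the poset of closed subobjects of $X$, naturally in $X$.
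\end{itemize}

\begin{thm}\label{rep}
There is a localic geometric morphism $g:\F\to\E$ with $H\cong g_*\Omega_\F$ as frames. It is surjective iff $H$ is faithful.
\end{thm}

\begin{proof}
For a subpresheaf $S\subseteq X$ put
\[
e_S(x)=\bigvee\{k\le|x|\ :\ x\res k\in S\},\qquad \overline S=\{x\ :\ e_S(x)=|x|\}.
\]
If $x\res k\in S$ then $x\res(l\land k)\in S$. So distributivity gives
\begin{equation}\label{e}
e_S(x\res l)=l\land e_S(x)\qquad(l\le|x|),
\end{equation}
and $\overline S$ is a subpresheaf. The operation is plainly inflationary and monotone. It commutes with pullback because maps preserve extents and restrictions. If $x\res k\in\overline S$, then $k\le e_S(x)$ by \eqref{e}. Hence $e_{\overline S}\le e_S$, which gives idempotence. Let $\F$ be the resulting subtopos and $g:\F\to\Psh\to\E$ the composite, so that $g^*A=\mathbf a(A\times H)$.

Each $\varphi:A\to H$ determines a closed subpresheaf $\{(a,h):h\le\varphi(a)\}$ of $A\times H$, from which $\varphi$ can be recovered. Every closed $S$ is of this form. Indeed, if $\varphi(a)=\bigvee\{k:(a,k)\in S\}$, then $(a,\varphi(a))\in\overline S=S$, and so $(a,h)\in S$ iff $h\le\varphi(a)$. We obtain order isomorphisms, natural in $A$,
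\[
\Hom_\E(A,H)\cong\Sub_\F(g^*A)\cong\Hom_\E(A,g_*\Omega_\F).
\]
By Yoneda, $H\cong g_*\Omega_\F$ as posets, and therefore as frames.

Restriction exhibits any presheaf $X$ as a quotient of the subpresheaf $\{(x,k):k\le|x|\}$ of the constant presheaf $X\times H$. Applying $\mathbf a$ shows that every object of $\F$ is a subquotient of some $g^*A$, which is the definition of a localic morphism. The claim about surjectivity is Proposition \ref{agree}(c).
\end{proof}

The dense sieves on $h$ are those with join $h$, so $\F$ is the usual topos of internal sheaves on $H$. Since $i$, $\tau$ and all the logical operations are determined by the order of $H$, the isomorphism preserves the interpretation of every term. This proves (D) and completes the proof of the theorem.

\end{document}
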